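# A short proof of the Strichartz estimates for the damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Inui's homogeneous and inhomogeneous Strichartz estimates for $\partial_t^2-\Delta+\partial_t$. The propagator is $e^{-t/2}$ times a free wave, plus a remainder that is one derivative smoother. That derivative is enough to estimate the remainder by Sobolev embedding and Plancherel's theorem, without using dispersion. The factor $e^{-t/2}$ is handled by an integral identity. The argument covers the full range of exponents at once and has no additional derivative loss.

## 1. Statement and previous work

Let $d\ge2$ and $\Lambda=(1-\Delta)^{1/2}$. Let $D(t)f$ be the solution of $u_{tt}-\Delta u+u_t=0$ on $\mathbb R^d$ with data $(0,f)$. The symbol of $D(t)$ is
$$
m(t,\xi)=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-}=\int_0^t e^{(t-s)\lambda_++s\lambda_-}\,ds,
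\qquad \lambda_\pm=-\tfrac12\pm\sqrt{\tfrac14-|\xi|^2}.
$$
Write $L^qL^r=L^q((0,\infty);L^r(\mathbb R^d))$ and $(A*F)(t)=\int_0^tA(t-s)F(s)\,ds$.

A *pair* is any $(q,r)\in[2,\infty]\times[2,\infty)$. To it we attach the numbers
$$
a=d\Big(\frac12-\frac1r\Big),\qquad \sigma=\frac{d-1}2\Big(\frac12-\frac1r\Big),\qquad \frac1p=\min\Big\{\frac1q,\sigma\Big\},\qquad \gamma=a-\frac1p .
$$
Thus $p\ge q\ge2$, and
$$
\gamma=\max\Big\{d\Big(\frac12-\frac1r\Big)-\frac1q,\ \frac{d+1}2\Big(\frac12-\frac1r\Big)\Big\}\ge0
$$
is Inui's exponent. The numbers attached to a second pair $(\tilde q,\tilde r)$ carry tildes.

**Theorem 1.** *Let $k\in\{0,1,2\}$, and let $(q,r)$ and $(\tilde q,\tilde r)$ be pairs.*

*(a) If $a\ge 2/q$, then*
$$
\|\partial_t^kD(t)f\|_{L^qL^r}\lesssim\|\Lambda^{\gamma+k-1}f\|_{L^2}.
$$

*(b) If*
$$
a+\tilde a\ge \frac2q+\frac2{\tilde q},\tag{1}
$$
*then*
$$
\|(\partial_t^kD)*F\|_{L^qL^r}\lesssim\|\Lambda^{\gamma+\tilde\gamma+k-1}F\|_{L^{\tilde q'}L^{\tilde r'}}.
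$$

Extending $F$ by zero gives the same estimates on every interval $(0,T)$, with constants independent of $T$.

### Previous results

Watanabe [16] proved Strichartz estimates for $d=2,3$ by an energy method.

The main result of Inui [5, Propositions 1.1 and 1.2] consists of (a) and a weaker form of (b) for $k=0,1$. It differs from (b) in three ways:

- It requires $\delta\ge0$ further derivatives of $F$, where $\delta$ is given by a table of cases.
- It allows equality in (1) only if $1<\tilde q'<q<\infty$ or both pairs are $(\infty,2)$.
- It excludes the *wave endpoint* $(2,\frac{2(d-1)}{d-3})$, $d\ge4$. This is the pair with $p=2$ and $\sigma=\frac12$.

Since $\Lambda^{-\delta}$ is bounded on $L^{\tilde r'}$, Theorem 1 contains both propositions.

Inui and Wakasugi [7] added the wave endpoint. They proved a stationary phase estimate for the phase $\sqrt{|\xi|^2-1/4}$ and adapted the Keel–Tao argument. Inui and Machihara [6] added boundary cases with $q=\infty$ or $\tilde q=\infty$.

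Arsénio and Houamed [1] proved an abstract damping lemma. They used it to obtain sharp damped Strichartz estimates, including endpoints, with a dispersive analysis at high frequencies and a parabolic analysis at low frequencies.

### What is new

The contribution is the proof. In view of [1, 6, 7], we claim no priority for the boundary cases or for taking $\delta=0$.

The main observation is a count of derivatives. Using Sobolev embedding in place of a wave Strichartz estimate costs $a-\gamma=1/p\le\frac12$ extra derivatives. Doing so on both sides of (b) costs at most one. Subtracting a damped *free* wave from the propagator gains one. So the whole difference, including the heat-like part, can be estimated from the absolute value of its symbol.

This removes the following parts of the earlier proofs.

- **Dispersive theory for the phase $\sqrt{|\xi|^2-1/4}$.** We need neither stationary phase for it nor a time-dependent Mikhlin bound. The symbol $m$ is never differentiated in $\xi$.
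- **A separate low-frequency theory.** In [5] this uses quoted $L^p$–$L^q$ estimates, Marcinkiewicz interpolation, and an energy argument for the heat endpoint.
- **The case analysis for the damped Duhamel operator.** This occupies Lemmas 2.6–2.10 of [5].

Comparing $D(t)$ with a damped free wave is an established idea in the study of large-time asymptotics; see Nishihara [13] and Michihisa [12]. The exchange of norms in Lemma 3 is a standard device for the heat equation. Lemma 4 is a statement of the same kind as the damping lemma of [1]. We prove it directly, using the classical factorization of the Ornstein–Uhlenbeck covariance.

No result about damped equations is quoted. The only dispersive input is the classical estimate for the undamped equation [4, 9]:
$$
\|e^{\pm it|\nabla|}*F\|_{L^pL^r}\lesssim\|\Lambda^{\gamma+\tilde\gamma}F\|_{L^{\tilde p'}L^{\tilde r'}}.\tag{2}
$$
It applies because $1/p\le\sigma$ and $1/\tilde p\le\tilde\sigma$, so that $(p,r)$ and $(\tilde p,\tilde r)$ are wave admissible.

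Section 2 proves Theorem 1. Section 3 recalls the proof of (2), and shows that in the range of [5] we use only facts about free waves that [5] also quotes. Section 4 is a supplement on the nonlinear theorems of [5].

## 2. Proof of Theorem 1

By density we take $f$ to be a Schwartz function. We take $F$ to be a finite sum of products of a bounded, compactly supported function of $t$ and a Schwartz function of $x$. Put $\rho=\min\{|\xi|,1\}$.

**Lemma 2 (splitting).** *For $t\ge0$ and $k\in\{0,1,2\}$,*
$$
\langle\xi\rangle^{1-k}\partial_t^km(t,\xi)=e^{-t/2}\sin\Big(t|\xi|+\frac{k\pi}2\Big)+R_k(t,\xi),
\qquad |R_k(t,\xi)|\lesssim\langle\xi\rangle^{-1}e^{-\rho^2t/4}.
$$

*Proof.* Let $|\xi|\ge1$ and $\omega=\sqrt{|\xi|^2-1/4}=|\xi|+O(|\xi|^{-1})$. Then $\partial_t^km=e^{-t/2}\operatorname{Im}(\lambda_+^k\omega^{-1}e^{it\omega})$, and
$$
\langle\xi\rangle^{1-k}\lambda_+^k\omega^{-1}=i^k+O(|\xi|^{-1}),\qquad e^{it\omega}=e^{it|\xi|}+O(t|\xi|^{-1}).
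$$
Hence $|R_k|\lesssim|\xi|^{-1}(1+t)e^{-t/2}\lesssim\langle\xi\rangle^{-1}e^{-t/4}$.

Let $|\xi|\le1$. Then $|\lambda_\pm|\le1$, $\operatorname{Re}\lambda_+\le-|\xi|^2/4$ and $\operatorname{Re}\lambda_-\le-1/2$. The integral formula for $m$ gives $|m|\le4e^{-|\xi|^2t/4}$. Since $\partial_tm=\lambda_+m+e^{t\lambda_-}$, the time derivatives of $m$ are also $O(e^{-|\xi|^2t/4})$. So is the sine term, because of its factor $e^{-t/2}$. ∎

We also write $R_k(t)$ for the Fourier multiplier with symbol $R_k(t,\cdot)$.

**Lemma 3 (the remainder).** *If (1) holds, then*
$$
\|R_k*F\|_{L^qL^r}\lesssim\|\Lambda^{\gamma+\tilde\gamma}F\|_{L^{\tilde q'}L^{\tilde r'}}.
$$

*Proof.* Put
$$
H=|\nabla|^{-\tilde a}\Lambda^{\gamma+\tilde\gamma}F,\qquad
B(t,\xi)=|\xi|^{a+\tilde a}\langle\xi\rangle^{-\gamma-\tilde\gamma}R_k(t,\xi),\qquad
\frac1b=\frac1q+\frac1{\tilde q}\le1 .
$$
The spatial Fourier transform of $|\nabla|^a(R_k*F)$ is the time convolution $B*\widehat H$. By Lemma 2 and $|\xi|\le\rho\langle\xi\rangle$,
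$$
|B(t,\xi)|\lesssim\rho^{a+\tilde a}\langle\xi\rangle^{\frac1p+\frac1{\tilde p}-1}e^{-\rho^2t/4}\le\rho^{2/b}e^{-\rho^2t/4}.
$$
The second inequality uses (1) and $p,\tilde p\ge2$. Therefore $\|B(\cdot,\xi)\|_{L^b_t}\lesssim1$, uniformly in $\xi$. Now
$$
\begin{aligned}
\|R_k*F\|_{L^qL^r}
&\lesssim\|B*\widehat H\|_{L^q_tL^2_\xi}
\le\|B*\widehat H\|_{L^2_\xi L^q_t}\\
&\lesssim\|\widehat H\|_{L^2_\xi L^{\tilde q'}_t}
\le\|\widehat H\|_{L^{\tilde q'}_tL^2_\xi}
\lesssim\|\Lambda^{\gamma+\tilde\gamma}F\|_{L^{\tilde q'}L^{\tilde r'}}.
\end{aligned}
$$
The first and last steps use Plancherel's theorem and the Sobolev embeddings $\dot H^a\subset L^r$ and $L^{\tilde r'}\subset\dot H^{-\tilde a}$. The second and fourth are Minkowski's inequality, since $\tilde q'\le2\le q$. The third is Young's inequality in $t$ for fixed $\xi$. ∎

**Lemma 4 (the damped free wave).** *For any two pairs, the operator $U(t)=e^{\pm it|\nabla|}\Lambda^{-\gamma-\tilde\gamma}$ satisfies*
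$$
\|(e^{-t/2}U)*F\|_{L^qL^r}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde r'}}.
$$

*Proof.* For $\tau\in\mathbb R$ let $g_\tau(t)=e^{-(t-\tau)/2}\mathbf 1_{t>\tau}$. Then
$$
e^{-|t-s|/2}=\int_{\mathbb R}g_\tau(t)g_\tau(s)\,d\tau .
$$
Pair in space-time with a test function $G$. Fubini's theorem and (2) give
$$
\big|\langle(e^{-t/2}U)*F,G\rangle\big|
=\Big|\int_{\mathbb R}\langle U*(g_\tau F),g_\tau G\rangle\,d\tau\Big|
\lesssim\int_{\mathbb R}\|g_\tau F\|_{L^{\tilde p'}L^{\tilde r'}}\|g_\tau G\|_{L^{p'}L^{r'}}\,d\tau .
$$
Extend $G$ by zero to $t<0$. As a function of $\tau$,
$$
\|g_\tau G\|_{L^{p'}L^{r'}}^{p'}=\int_\tau^\infty e^{-p'(t-\tau)/2}\|G(t)\|_{L^{r'}}^{p'}\,dt
$$
is the convolution of $\|G(\cdot)\|_{L^{r'}}^{p'}$ with a fixed function in $L^1\cap L^\infty$. Since $p'\le q'\le2$, Young's inequality shows that this convolution maps $L^{q'/p'}$ to $L^{2/p'}$. Thus
$$
\Big(\int_{\mathbb R}\|g_\tau G\|_{L^{p'}L^{r'}}^2\,d\tau\Big)^{1/2}\lesssim\|G\|_{L^{q'}L^{r'}}.
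$$
The same bound holds for $F$, with tildes. Cauchy–Schwarz in $\tau$ and duality finish the proof. ∎

*Proof of Theorem 1.* By Lemma 2, $\Lambda^{1-k}\partial_t^kD(t)$ is $R_k(t)$ plus a linear combination of the two operators $e^{-t/2}e^{\pm it|\nabla|}$. Apply Lemma 3 to $\Lambda^{k-1}F$ and Lemma 4 to $\Lambda^{\gamma+\tilde\gamma+k-1}F$. This proves (b).

For (a), use (b) with $(\tilde q,\tilde r)=(\infty,2)$, so that $\tilde a=\tilde\gamma=0$, and with $F=\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)}(t)f(x)$. The right side of (b) equals $\|\Lambda^{\gamma+k-1}f\|_{L^2}$. As $\varepsilon\to0$, the function $(\partial_t^kD)*F$ tends to $\partial_t^kD(t)f$ pointwise for $t>0$. Fatou's lemma gives (a). ∎

**Remark (condition (1) is necessary for $k=0$).** Take $F=\mathbf 1_{(0,1)}(t)f(x)$ with $0\ne\hat f\in C_c^\infty$, and let $F_\varepsilon(t,x)=F(\varepsilon^2t,\varepsilon x)$. For $t>0$ we have $m(t/\varepsilon^2,\varepsilon\xi)\to e^{-t|\xi|^2}$ boundedly. Hence $\varepsilon^2(D*F_\varepsilon)(t/\varepsilon^2,x/\varepsilon)$ converges pointwise to $e^{t\Delta}*F\not\equiv0$. By Fatou's lemma, the estimate in (b) forces
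$$
\varepsilon^{-2-2/q-d/r}\lesssim\varepsilon^{-2/\tilde q'-d/\tilde r'}\qquad(\varepsilon\to0),
$$
which is (1).

## 3. The undamped estimate (2)

We recall the standard proof. Fix a real radial $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on $\frac12\le|\xi|\le2$, and put $V(t)=e^{\pm it|\nabla|}\psi(\nabla)$. The dispersive estimate for free waves [10, p. 230, Lemma 2.1] is
$$
\|V(t)V(s)^*\|_{L^1\to L^\infty}\lesssim\langle t-s\rangle^{-(d-1)/2}.\tag{3}
$$
Interpolation with the $L^2$ bound, followed by Bernstein's inequality, gives
$$
\|V(t)V(s)^*\|_{L^{\tilde r'}\to L^r}\lesssim\langle t-s\rangle^{-2\min\{\sigma,\tilde\sigma\}}.\tag{4}
$$
We claim that
$$
\Big\|\int_0^tV(t)V(s)^*F(s)\,ds\Big\|_{L^pL^r}\lesssim\|F\|_{L^{\tilde p'}L^{\tilde r'}}.\tag{5}
$$

Suppose that neither pair is the wave endpoint. Then convolution with $\langle t\rangle^{-2\sigma}$ maps $L^{p'}$ to $L^p$. This is the Hardy–Littlewood–Sobolev inequality if $2<p<\infty$, and Young's inequality if $p\in\{2,\infty\}$. By (4) and $TT^*$, the map $f\mapsto V(t)f$ is bounded from $L^2$ to $L^pL^r$, and likewise to $L^{\tilde p}L^{\tilde r}$. Composing the first map with the adjoint of the second gives (5) with $\int_0^\infty$ in place of $\int_0^t$.

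The Christ–Kiselev lemma ([2]; [15, Lemma 2.4]) concerns integral operators with a continuous kernel taking values in the bounded operators between Banach spaces $X$ and $Y$. If such an operator is bounded from $L^{p_1}(X)$ to $L^{p_2}(Y)$ with $1\le p_1<p_2\le\infty$, then so is its truncation to $s<t$. This proves (5) unless $p=\tilde p=2$. In that case $\sigma,\tilde\sigma>\frac12$, so the bound (4) is integrable and Young's inequality gives (5).

At the wave endpoint we quote Keel and Tao [9, Theorem 1.2]: uniform $L^2$ boundedness of $V(t)$ and (3) imply (5) for all wave-admissible pairs with $r,\tilde r<\infty$. To recover the results of [5], the endpoint is needed only in part (a), where $(\tilde p,\tilde r)=(\infty,2)$. There (5) follows by Minkowski's inequality from the homogeneous endpoint estimate for free waves, which [5] also quotes.

Finally, let $P_N$, $N\in2^{\mathbb Z}$, be Littlewood–Paley projections to $N/2\le|\xi|\le2N$. Rescaling (5) gives
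$$
\|e^{\pm it|\nabla|}*P_NF\|_{L^pL^r}\lesssim N^{\gamma+\tilde\gamma}\|P_NF\|_{L^{\tilde p'}L^{\tilde r'}}.
$$
Square and sum in $N$. Then use Minkowski's inequality in time, valid since $\tilde p'\le2\le p$, and the Littlewood–Paley inequalities
$$
\|h\|_{L^r}^2\lesssim\sum_N\|P_Nh\|_{L^r}^2,\qquad
\sum_NN^{2s}\|P_Nh\|_{L^{\tilde r'}}^2\lesssim\|\Lambda^sh\|_{L^{\tilde r'}}^2\quad(s\ge0).
$$
This proves (2). ∎

## 4. Supplement: the energy-critical equation

For completeness we deduce Theorems 1.3–1.5 of [5]. The methods in this section are standard: Kato's contraction in a weaker metric [8], the potential well of Payne and Sattinger [14], and Levine's concavity argument [11].

Let $d\ge3$, $\alpha=\frac4{d-2}$, $\kappa=\frac{2d}{d-2}$ and $\mathcal N(u)=|u|^\alpha u$. Consider
$$
u_{tt}-\Delta u+u_t=\mathcal N(u),\qquad \vec u(0)=(u_0,u_1)\in\mathcal H=H^1\times L^2,
$$
where $\vec u=(u,u_t)$. Put $u_{\rm lin}=D(t)(u_0+u_1)+\partial_tD(t)u_0$ and
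$$
S=L_{t,x}^{\frac{2(d+1)}{d-2}},\qquad W=L_{t,x}^{\frac{2(d+1)}{d-1}},\qquad W'=L_{t,x}^{\frac{2(d+1)}{d+3}}.
$$
As in [5], a *solution* satisfies $u=u_{\rm lin}+D*\mathcal N(u)$, has $\vec u$ continuous in $\mathcal H$, and has $u\in S$ and $\Lambda^{1/2}u\in W$ on compact time intervals. Define
$$
J(\phi)=\tfrac12\|\nabla\phi\|_2^2-\tfrac1\kappa\|\phi\|_\kappa^\kappa,\qquad
K(\phi)=\|\nabla\phi\|_2^2-\|\phi\|_\kappa^\kappa,\qquad
E(t)=J(u(t))+\tfrac12\|u_t(t)\|_2^2 .
$$
Let $\mu=\inf\{J(\phi):0\ne\phi\in\dot H^1,\ K(\phi)=0\}$. It is positive by Sobolev's inequality.

**Theorem 5 (Inui).**

1. *Let $3\le d\le5$ and $A>0$. There is $\eta=\eta(A)>0$ with the following property. If $0<T\le\infty$, $\|\vec u(0)\|_{\mathcal H}\le A$ and $\|u_{\rm lin}\|_{S([0,T))}\le\eta$, then there is a unique solution on $[0,T)$, and $\|u\|_{S([0,T))}\le2\eta$. If the maximal existence time $T_+$ is finite, then $\|u\|_{S([0,T_+))}=\infty$.*
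2. *A global solution with $\|u\|_{S([0,\infty))}<\infty$ satisfies $\|\vec u(t)\|_{\mathcal H}\to0$ as $t\to\infty$.*
3. *A solution with $E(0)<\mu$ and $K(u_0)<0$ is not global.*

*Proof.* The pairs defining $L^\infty L^2$, $W$ and $S$ all satisfy $a\ge2/q$. They have $\gamma=0,\frac12,1$ respectively. By Theorem 1, the solution of $v_{tt}-\Delta v+v_t=F$ on an interval starting at $\tau$ obeys
$$
\|\vec v\|_{L^\infty\mathcal H}+\|v\|_S+\|\Lambda^{1/2}v\|_W+\|\Lambda^{-1/2}v_t\|_W\le C\|\vec v(\tau)\|_{\mathcal H}+C\|\Lambda^{1/2}F\|_{W'}.\tag{6}
$$
By density, $\vec v$ is continuous in $\mathcal H$. Theorem 1 also gives $\|D*F\|_W\lesssim\|F\|_{W'}$.

The fractional chain rule [3], also used in [5], states that
$$
\||\nabla|^{1/2}\mathcal N(u)\|_{r_0}\lesssim\||u|^\alpha\|_{r_1}\||\nabla|^{1/2}u\|_{r_2},\qquad \frac1{r_0}=\frac1{r_1}+\frac1{r_2},\quad 1<r_i<\infty .
$$
Together with Hölder's inequality it gives
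$$
\begin{aligned}
\|\Lambda^{1/2}\mathcal N(u)\|_{W'}&\lesssim\|u\|_S^\alpha\|\Lambda^{1/2}u\|_W,\\
\|\mathcal N(u)-\mathcal N(v)\|_{W'}&\lesssim(\|u\|_S^\alpha+\|v\|_S^\alpha)\|u-v\|_W.
\end{aligned}\tag{7}
$$

*Existence and uniqueness.* The set $\{u:\|u\|_S\le2\eta,\ \|\Lambda^{1/2}u\|_W\le2CA\}$ is complete in the metric of $W$, by weak compactness. On this set, (6) and (7) bound both norms of $D*\mathcal N(u)$ by $O(\eta^\alpha A)$. For $d\le5$ we have $\alpha>1$, so this is at most $\min\{\eta,CA\}$ when $\eta$ is small.

Thus $u\mapsto u_{\rm lin}+D*\mathcal N(u)$ preserves the set. By (7) its Lipschitz constant in $W$ is $O(\eta^\alpha)$, so it has a fixed point. The same difference estimate, on successive short intervals, gives uniqueness.

*Continuation and decay.* Suppose $\|u\|_{S([0,T_+))}<\infty$, where $T_+\le\infty$. Choose $\tau$ so that $\|u\|_{S([\tau,T_+))}$ is small. Then (6) and (7) give $\|\Lambda^{1/2}u\|_{W([\tau,T])}\le2C\|\vec u(\tau)\|_{\mathcal H}$ for all $\tau<T<T_+$. Hence $\Lambda^{1/2}\mathcal N(u)\in W'([0,T_+))$.

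If $T_+<\infty$, extend $\mathcal N(u)$ by zero. The continuity statement after (6) shows that $\vec u$ has a limit in $\mathcal H$ at $T_+$. The linear evolution of this limit has small $S$ norm on a short interval. So the solution continues past $T_+$, a contradiction. This completes part 1.

If $T_+=\infty$, then for $t\ge\tau$ the distance in $\mathcal H$ between $\vec u(t)$ and the linear evolution of $\vec u(\tau)$ is at most $C\|\Lambda^{1/2}\mathcal N(u)\|_{W'([\tau,\infty))}$. The linear evolution tends to $0$ in $\mathcal H$, by Lemma 2 and dominated convergence. Letting $t\to\infty$ and then $\tau\to\infty$ proves part 2.

*Energy identity.* We have $E(t)=E(0)-\int_0^t\|u_t\|_2^2$. To see this, let $\Pi_j$ be spatial mollifiers tending to the identity. The corresponding identity for $\Pi_ju$ holds with the error term
$$
\operatorname{Re}\int_0^t\big\langle\Lambda^{1/2}\big(\Pi_j\mathcal N(u)-\mathcal N(\Pi_ju)\big),\ \Lambda^{-1/2}\Pi_ju_t\big\rangle\,ds .
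$$
By (7), the first entry is bounded in $W'$ and tends to $0$ in distributions, hence weakly. By (6), the second converges strongly in $W$. So the error tends to $0$.

*Blow-up.* If $\phi\ne0$ and $K(\phi)\le0$, then $K(\theta\phi)=0$ for some $\theta\in(0,1]$. Therefore $\mu\le J(\theta\phi)\le\frac1d\|\nabla\phi\|_2^2$. In particular, at a first zero of $K(u(t))$ we would have $u(t)\neq0$, and so $\mu\le J(u(t))\le E(0)<\mu$. Thus $K(u(t))<0$ and $\|\nabla u(t)\|_2^2\ge d\mu$ at all times.

Suppose that $u$ is global, and put
$$
M=\|u\|_2^2+\int_0^t\|u\|_2^2,\qquad Q=\|u_t\|_2^2+\int_0^t\|u_t\|_2^2 .
$$
The equation, the energy identity and $\kappa>2$ give
$$
\begin{aligned}
M''=2\|u_t\|_2^2-2K(u)&=(\kappa+2)\|u_t\|_2^2+2\kappa\big(\tfrac1d\|\nabla u\|_2^2-E\big)\\
&\ge(\kappa+2)Q+2\kappa(\mu-E(0)).
\end{aligned}
$$
Hence $M'\to\infty$. By Cauchy–Schwarz,
$$
(M'-\|u_0\|_2^2)^2\le4MQ\le\frac4{\kappa+2}MM''.
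$$
Since $\kappa>2$, there is $\varepsilon>0$ such that $MM''\ge(1+\varepsilon)(M')^2$ for all large $t$. Then $M^{-\varepsilon}$ is positive, strictly decreasing and concave on a half-line, which is impossible. This proves part 3. ∎
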